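\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\cc}{c^{\mathrm{conv}}}

\title{Convex cells are not optimal for spectral partitions\\ in dimension three and in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, in dimension three and in every sufficiently large dimension, convex cells do not asymptotically minimize the sum of the first Dirichlet eigenvalues of a partition. In these dimensions the honeycomb conjecture of Caffarelli--Lin therefore has no convex analogue. In every dimension, we show that convex cells are optimal only if the optimal constant is attained by a polytope which tiles space by reflections in its facets. No periodicity, congruence or bound on the shape of the cells is assumed.
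\end{abstract}

\section{Introduction}

\subsection{Historical background}

Let $d\ge2$. A \emph{cell} is a nonempty bounded open set $D\subset\R^d$, and $\lambda_1(D)$ is its first Dirichlet eigenvalue. A \emph{family} is a locally finite collection of pairwise disjoint cells. Let $S_k$ be the infimum of $\sum_i\lambda_1(D_i)$ over families of $k$ cells in the unit cube, and let $S_k^{\rm conv}$ be the same infimum over convex cells. The cells need not fill the cube. We compare the constants
\[
c_d=\lim_{k\to\infty}k^{-1-2/d}S_k,\qquad
\cc_d=\lim_{k\to\infty}k^{-1-2/d}S^{\rm conv}_k .
\]
Both limits exist and equal the infima over $k$. Indeed, $S_k$ is nondecreasing, subdivision of the cube gives $S_{kn^d}\le n^{d+2}S_k$, and the same holds for convex cells.

\begin{theorem}\label{thm:main}
There is a $d_0$ such that $c_d<\cc_d$ for $d=3$ and for all $d\ge d_0$.
\end{theorem}

In the plane equality is expected. The honeycomb conjecture of Caffarelli and Lin \cite{CL} states that $c_2$ is the eigenvalue of the regular hexagon of unit area. Bucur, Fragal\`a, Velichkov and Verzini \cite{BFVV} reduced its convex version to inequalities for polygons, and these have now been proved. Dahne, G\'omez-Serrano and Pech-Alberich \cite{DGP} showed that the eigenvalues of the regular polygons of fixed area form a decreasing log-convex sequence. Wang \cite{Wang} and Li \cite{Li} then proved the P\'olya--Szeg\H o conjecture (see \cite{BBF} for torsion), and Li deduced the hexagonal bound for convex polygonal partitions. What remains of the planar conjecture is the equality $c_2=\cc_2$. When the sum is replaced by the maximum, the hexagonal bound for arbitrary cells is the subject of the recent preprint \cite{minimax}.

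For $d=3$ the problem is the spectral version of Kelvin's problem on foams. The work on it that we know of is numerical \cite{CH,Bog}. Cybulski and Ho\l yst \cite{CH} found local minima with the Kelvin, face-centered cubic and hexagonal close-packed structures, and their best value came from a structure of Weaire--Phelan type. Soap films are forced to bend by local angle laws. No first-order argument of that kind can prove Theorem~\ref{thm:main}, since the tiling by rhombic dodecahedra is a critical point of the sum of the eigenvalues. Moreover, $c_d$ is unknown for every $d\ge2$.

We obtain Theorem~\ref{thm:main} from a criterion that holds in all dimensions. Call a tiling by convex polytopes \emph{kaleidoscopic} if it is facet-to-facet and any two cells with a common facet are mirror images in that facet. Write $\Phi(P)=\lambda_1(P)|P|^{2/d}$.

\begin{theorem}\label{thm:criterion}
Let $d\ge2$. Then $c_d=\cc_d$ if and only if $\Phi(P)=c_d$ for the cell $P$ of some kaleidoscopic tiling. The tiling can then be chosen so that the reflections in its facets generate an irreducible affine Weyl group.
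\end{theorem}

Up to similarity, this leaves finitely many candidates in each dimension. The method also applies to the maximum. For a periodic family $\F$ with $\rho$ cells per unit volume, put $M(\F)=\rho^{-2/d}\max_{D\in\F}\lambda_1(D)$. Let $m_d$ be the infimum of $M$ over periodic families. Restriction to large cubes shows that $c_d\le m_d$.

\begin{theorem}\label{thm:max}
A periodic family of convex cells that attains $m_d$ is a kaleidoscopic tiling. If $d=3$ or $d\ge d_0$, there is no such family.
\end{theorem}

For example, the Voronoi tiling of the Leech lattice attains neither $c_{24}$ nor $m_{24}$, since no reflection preserves that lattice. We do not settle the planar conjecture, we do not decide the dimensions $4\le d<d_0$, and we have not computed $d_0$.

\subsection{Proof of Theorems \ref{thm:main}--\ref{thm:max}}

\begin{definition}
A convex polytope $P$ is \emph{rigid} if it is the cell of a kaleidoscopic tiling and every periodic tiling by congruent copies of $P$ is kaleidoscopic.
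\end{definition}

Suppose that $c_d=\cc_d$. Proposition~\ref{prop:rigid} gives a rigid $P$ with $\Phi(P)=c_d$, and its reflection group is irreducible by Lemma~\ref{lem:group}. Conversely, a tiling by copies of a convex $P$ gives $\cc_d\le\Phi(P)$. This proves Theorem~\ref{thm:criterion}.

Every rigid polytope satisfies $\Phi(P)>m_d\ge c_d$, by Proposition~\ref{prop:large} for large $d$ and by Proposition~\ref{prop:three} for $d=3$. Together with Proposition~\ref{prop:rigid}, this proves Theorems~\ref{thm:main} and~\ref{thm:max}.

\subsection{Geometric aspects of the proof}

No numerical computation is involved. Three geometric operations take its place.
\begin{description}
\item[Reflection] In a limit of almost optimal families, neighboring eigenfunctions have matching gradients. If the two eigenvalues agree, unique continuation makes the cells mirror images.
\item[Sliding] An expansion along the ridges shows that the eigenvalue can jump only across an entire hyperplane. Sliding along such hyperplanes preserves the energy but destroys the matching. Sliding also eliminates many of the reflection tilings.
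\item[Twinning] In dimension three, two candidates remain. Cutting either one through its center and doubling a half gives a tile with the same volume and a smaller eigenvalue.
\end{description}

\subsection{Structure of the paper}

Section~\ref{sec:reduction} reduces the problem to rigid polytopes, and Section~\ref{sec:list} lists the possible ones. Sections~\ref{sec:large} and~\ref{sec:three} exclude them for large $d$ and for $d=3$. Appendix~\ref{app} contains two analytic lemmas.

\section{Reduction to rigid polytopes}\label{sec:reduction}

\begin{proposition}\label{prop:rigid}
\begin{enumerate}
\item[(a)] If $c_d=\cc_d$, there is a rigid polytope $P$ with $\Phi(P)=c_d$.
\item[(b)] A periodic family of convex cells that attains $m_d$ is a kaleidoscopic tiling. Its cell $P$ is rigid and $\Phi(P)=m_d$.
\end{enumerate}
\end{proposition}

For a convex cell $P$, let $u_P$ be its positive $L^2$-normalized first eigenfunction, extended by zero, and let $n_P$ be its outer normal. The boundary gradient is bounded and almost everywhere nonzero. Along the flow of a smooth vector field $X$, Hadamard's formula reads
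\begin{equation}\label{eq:had}
\lambda_1'(P)[X]=-\int_{\partial P}|\nabla u_P|^2\,X\cdot n_P ;
\end{equation}
see \cite{Henrot}. A \emph{ridge} of a polytope is a face of dimension $d-2$.

\subsection{Balanced families}

A nonempty family of convex cells is \emph{balanced} if there are positive multiples $v_P$ of the $u_P$ such that, as vector measures,
\begin{equation}\label{eq:bal}
\sum_P|\nabla v_P|^2\,n_P\,\mathcal H^{d-1}|_{\partial P}=0 .
\end{equation}

\begin{lemma}\label{lem:facet}
A balanced family is a facet-to-facet tiling of $\R^d$ by polytopes, and $|\nabla v_P|=|\nabla v_{P'}|$ on each common facet.
\end{lemma}

\begin{proof}
By \eqref{eq:bal}, almost every point of $\partial P$ lies on the boundary of exactly one other cell $P'$. There $n_{P'}=-n_P$ and $|\nabla v_P|=|\nabla v_{P'}|$. Hence $\sum_P1_P$ has zero distributional gradient, and the cells tile space. Also, $\partial P$ is covered by the finitely many hyperplanes separating $P$ from its neighbors, so $P$ is a polytope.

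Suppose that facets $F$ of $P$ and $F'$ of $P'$ overlap in dimension $d-1$, and that $F\ne F'$. Then some point of $F\cap F'$ is in the relative interior of one facet and on the relative boundary of the other. On approaching this point within the overlap, one gradient has a nonzero limit by Hopf's lemma, while the other tends to zero by Lemma~\ref{lem:ridge}(i). This is a contradiction.
\end{proof}

A hyperplane is a \emph{wall} of a balanced family if it is a union of facets, and each ridge of each of these facets is surrounded by four cells with right dihedral angles.

\begin{lemma}\label{lem:mirror}
Let $P$ and $P'$ be cells of a balanced family with a common facet $F$. If $\lambda_1(P)=\lambda_1(P')$, they are mirror images in $F$. Otherwise $F$ lies in a wall.
\end{lemma}

\begin{proof}
Let $H$ be the hyperplane of $F$ and $\sigma$ the reflection in $H$. Suppose that the eigenvalues agree. Then $v_P$ and $v_{P'}\circ\sigma$ solve the same equation in the convex set $P\cap\sigma P'$ and have the same Cauchy data on $F$, so they coincide in this set. If $P\neq\sigma P'$, there is a boundary point of $P\cap\sigma P'$ at which exactly one of them vanishes. Thus $P=\sigma P'$.

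Next consider any ridge, surrounded by $m\ge3$ cells. Let one of these cells have dihedral angle $\pi/\nu$, where $\nu>1$, and eigenvalue $\lambda$. By Lemma~\ref{lem:ridge}(ii), on its two facets at this ridge,
\[
|\nabla v|\sim\sum_{k\ge1,\ l\ge0}(\pm1)^{k+1}k\nu\,a_{kl}(y)\,r^{k\nu+2l-1},
\qquad a_{10}>0,\quad a_{11}=-\frac{(\Delta_y+\lambda)a_{10}}{4(\nu+1)} .
\]
Here $r$ is the distance to the ridge and $y$ is the variable along it. Matching leading terms shows that all $m$ cells have the same $\nu$ and the same $a_{10}$. In particular $\nu=m/2$. If $m\ne4$, the power $r^{\nu+1}$ arises only from $(k,l)=(1,1)$. Then $a_{11}$ is common to all $m$ cells, and hence so is $\lambda$.

If $m=4$, the cells are locally the quadrants in two coordinates $x_1,x_2$. In each of them,
\[
v=|x_1x_2|\,(a+\beta x_1^2+\beta'x_2^2+\cdots),\qquad
6(\beta+\beta')=-(\Delta_y+\lambda)a,\qquad a=2a_{10}.
\]
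Matching on $x_2=0$ shows that the function $\beta(y)$ is determined by the sign of $x_1$. Likewise $\beta'(y)$ is determined by the sign of $x_2$. Labeling the cells by these signs, we get
\[
\lambda_{++}-\lambda_{+-}=\lambda_{-+}-\lambda_{--}.
\]

Now suppose that the eigenvalue jumps across $F$. Let $Z$ be the union of the closed facets in $H$ across which it jumps. We have shown that every ridge of such a facet has $m=4$, and that the coplanar facet beyond the ridge also belongs to $Z$. The boundary of $Z$ in $H$ therefore lies in a locally finite union of faces of dimension at most $d-3$. Such a set does not disconnect $H$, so $Z=H$.
\end{proof}

\subsection{Ground states}

The Faber--Krahn inequality gives $c_d>0$. Put $\gamma=2c_d/d$ and $\mu=c_d+\gamma$. By convexity,
\begin{equation}\label{eq:tan}
c_d\,v^{-2/d}\ge\mu-\gamma v\qquad(v>0).
\end{equation}
For a finite family define $\E(\F)=\sum_{D\in\F}(\lambda_1(D)-\mu)$. The eigenvalues of $k$ cells in a cube $Q$ sum to at least $kc_d(|Q|/k)^{-2/d}$. Thus every finite family in $Q$ satisfies
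\begin{equation}\label{eq:lower}
\E(\F)\ge-\gamma|Q| .
\end{equation}
Taking $k=\lfloor|Q|\rfloor$ shows that this is sharp up to $o(|Q|)$ as $|Q|\to\infty$.

A family in $\R^d$ is a \emph{ground state} if $\E$ cannot be lowered by removing finitely many cells and then adding finitely many arbitrary cells. A ground state is nonempty, since otherwise we could add a large ball. Its cells satisfy $\lambda_1\le\mu$. By \eqref{eq:had}, a ground state with convex cells is balanced, with $v_P=u_P$.

We will use the Hersch--Protter inequality \cite{Protter}: a convex cell with $\lambda_1\le\mu$ contains a ball of radius $r_0=\pi/(2\sqrt\mu)$.

\begin{lemma}\label{lem:limit}
Let $\F_n$ be families of convex cells with $\lambda_1\le\mu$ in cubes $Q_n$. Assume that $|Q_n|\to\infty$ and $\E(\F_n)\le(-\gamma+o(1))|Q_n|$. Then there are points $x_n\in Q_n$ with $\operatorname{dist}(x_n,\partial Q_n)\to\infty$ such that, along a subsequence, those cells of $\F_n-x_n$ which stay bounded converge to the cells of a convex ground state.
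\end{lemma}

\begin{proof}
Fix an integer $\ell\ge1$. Every cell satisfies $|P+B_\ell|\le(1+\ell/r_0)^d|P|$. By Markov's inequality, the ball $B_\ell(x)$ therefore meets at most
\[
N_\ell=2^{\ell+2}(1+\ell/r_0)^d
\]
cells, except for a fraction at most $2^{-\ell-2}$ of the points $x\in Q_n$.

Every cell also satisfies $\operatorname{diam}P\le K|P|$, with $K=K(d)$. Let $\F_n^C$ be obtained by deleting the cells of diameter greater than $C$. There are at most $K|Q_n|/C$ of these, so
\[
\E(\F_n^C)\le(-\gamma+\mu K/C+o(1))|Q_n| .
\]
Call $x$ \emph{$\ell$-bad} if $B_\ell(x)\subset Q_n$ and $\E(\F_n^C)$ can be lowered by more than $1/\ell$ by removing and adding cells contained in $B_\ell(x)$. These changes can be made simultaneously at the points of a maximal $2\ell$-separated set of $\ell$-bad points. By \eqref{eq:lower}, the fraction of $\ell$-bad points is thus at most $\ell|B_{2\ell}|(\mu K/C+o(1))$. Choose $C=C_\ell$ so that this is at most $2^{-\ell-2}+o(1)$.

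Since $\sum_\ell2^{-\ell-1}<1$, a diagonal argument gives points $x_n$, far from $\partial Q_n$, which avoid both exceptional sets for each fixed $\ell$ once $n$ is large. Translate $x_n$ to $0$ and number the cells by their distance to $0$. Along a subsequence, for every $j$, either the $j$th cell converges in the Hausdorff metric or its farthest point tends to infinity. In the first case the eigenvalues converge as well. The limits are disjoint convex cells, and at most $N_\ell$ of them meet $B_\ell$.

Suppose that a finite change lowers the energy of this limit family. By shrinking the added cells slightly, we may assume that they are at positive distance from the retained ones. Take $\ell$ so large that the change takes place in $B_{\ell-1}$ and gains more than $2/\ell$. For large $n$, every cell of $\F_n^{C_\ell}$ that meets $B_\ell$ belongs to one of finitely many convergent sequences. The corresponding change is then admissible for $\F_n^{C_\ell}$ and gains more than $1/\ell$. This contradicts the choice of $x_n$.
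\end{proof}

\begin{lemma}\label{lem:kal}
If there is a convex ground state, then there is a kaleidoscopic one.
\end{lemma}

\begin{proof}
Let $\F$ be a convex ground state. By Lemma~\ref{lem:diam}, its cells have diameter at most $D_0$. Let $\F[Q]$ consist of the cells contained in a cube $Q$. We may replace them by an almost optimal family in the concentric cube whose side is shorter by $2D_0$. Hence, uniformly in the position of $Q$,
\begin{equation}\label{eq:density}
\E(\F[Q])=-\gamma|Q|+o(|Q|).
\end{equation}

A wall meets no cell. Two nonparallel walls therefore intersect along ridges, and so they are perpendicular. Thus the walls fall into at most $d$ mutually perpendicular classes of parallel hyperplanes.

Suppose that one class cuts $\R^d$ into slabs of bounded width. Translate every second slab by a vector $s$ parallel to these walls, with $0<|s|<r_0$. The new tiling still satisfies \eqref{eq:density}. Apply Lemma~\ref{lem:limit} to its restrictions to large cubes. Within bounded distance of $x_n$ there are two cells, on opposite sides of a wall, whose facets in the wall have the form $F_n$ and $F_n+s$. Because of the right dihedral angles, each of these facets is the orthogonal projection of its cell onto the wall. In particular, $F_n$ contains a $(d-1)$-dimensional ball of radius $r_0$. The limiting ground state then has overlapping facets $F$ and $F+s\ne F$. This contradicts Lemma~\ref{lem:facet}.

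Each class therefore leaves arbitrarily wide gaps, and there are arbitrarily large cubes $Q_n$ that meet no wall. By Lemma~\ref{lem:mirror}, all cells of $\F[Q_n]$ have the same eigenvalue. Lemma~\ref{lem:limit}, applied to these families, gives a convex ground state whose eigenvalues are all equal. It is kaleidoscopic by Lemma~\ref{lem:mirror}.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
(a) If $c_d=\cc_d$, convex families attain \eqref{eq:lower} up to $o(|Q|)$. Deleting the cells with $\lambda_1>\mu$ only lowers $\E$. Lemmas~\ref{lem:limit} and~\ref{lem:kal} now give a kaleidoscopic ground state, with cell $P$ say. By \eqref{eq:density}, $\lambda_1(P)=\mu-\gamma|P|$. Hence $\Phi(P)\le c_d$ by \eqref{eq:tan}, and equality holds because $P$ tiles space.

Every periodic tiling by copies of $P$ satisfies \eqref{eq:density}. It is a ground state, since a finite improvement could be repeated with a large period, in contradiction with \eqref{eq:lower}. It is therefore kaleidoscopic by Lemma~\ref{lem:mirror}, and $P$ is rigid.

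(b) Let $P_1,\dots,P_n$ represent, modulo the periods, the cells with the largest eigenvalue. No smooth periodic field $X$ makes all the numbers $\lambda_1'(P_i)[X]$ negative. By separation in $\R^n$, there are $t_i\ge0$, not all zero, with $\sum_i t_i\lambda_1'(P_i)[X]=0$ for all such $X$. By \eqref{eq:had}, the cells with $t_i>0$ and their translates form a balanced family. By Lemmas~\ref{lem:facet} and~\ref{lem:mirror} they form a kaleidoscopic tiling, so there are no other cells. Its cell $P$ satisfies $\Phi(P)=m_d$. Any periodic tiling by copies of $P$ also attains $m_d$, and is kaleidoscopic by the same argument.
\end{proof}

\section{The possible rigid polytopes}\label{sec:list}

We use the standard theory of affine reflection groups \cite{Coxeter,Hum}. A discrete cocompact group $W$ generated by reflections is an affine Weyl group. It acts simply transitively on the alcoves cut out by its mirrors, and it is generated by the reflections in the facets of one alcove $A$. The stabilizer of a point of $\overline A$ is the subgroup $W_J$ generated by the set $J$ of generators fixing that point.

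\begin{lemma}\label{lem:group}
Let $P$ be rigid. The reflections in the facets of its kaleidoscopic tiling generate an irreducible affine Weyl group $W$, and $\overline P=W_J\overline A$ for a proper set $J$ of generators. Two periodic tilings by copies of $P$ that share a cell coincide. In particular, copies of $P$ do not tile a slab periodically.
\end{lemma}

\begin{proof}
A kaleidoscopic tiling is determined by any one of its cells, which gives the uniqueness statement. Tiled slabs could be stacked periodically, with or without a small shift of every second slab, which gives the last statement.

The reflection in a facet maps the tiling to a kaleidoscopic tiling that shares a cell with it, so it preserves the tiling. Hence $W$ is discrete, cocompact and transitive on the cells, and the tiling is periodic. Since $\partial P$ lies in mirrors, $\overline P$ is a union of closed alcoves. Choose one, $\overline A$, that contains the barycenter of $P$. The stabilizer of $P$ is that of its barycenter, so it has the form $W_J$. Since $wA\subset P$ exactly when $wP=P$, we get $\overline P=W_J\overline A$.

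If $W$ were reducible, the tiling would be a product. Shifting a sparse periodic set of its columns would contradict uniqueness.
\end{proof}

We define two kinds of \emph{block polytopes}. Split $\{1,\dots,n\}$ into $m\ge2$ consecutive nonempty blocks $I_1,\dots,I_m$, of sizes $b_1,\dots,b_m$. An inequality between blocks of coordinates is required for every choice of one coordinate from each block.
\begin{itemize}
\item The \emph{cyclic} polytope has $n=d+1$. It is the subset of $\{\sum x_i=0\}$ given by
\[
x_{I_1}<x_{I_2}<\dots<x_{I_m}<x_{I_1}+1 .
\]
Its volume is $\sqrt n\,\prod b_l!/n!$.
\item The \emph{linear} polytope has $n=d$ and is given by
\[
|x_{I_1}|<x_{I_2}<\dots<x_{I_{m-1}}<\tfrac12-|x_{I_m}| .
\]
Its volume is $2^{b_1+b_m-n}\prod b_l!/n!$.
\end{itemize}

\begin{lemma}\label{lem:list}
Let $d=3$ or $d\ge9$. A rigid polytope is similar to a block polytope or to the Voronoi cell of one of the root lattices $A_d$, $D_d$.
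\end{lemma}

\begin{proof}
In these dimensions $W$ has type $\widetilde A_d$, $\widetilde B_d$, $\widetilde C_d$ or $\widetilde D_d$, where $\widetilde D_3=\widetilde A_3$. For $\widetilde A_d$ the alcove is $x_1<\dots<x_{d+1}<x_1+1$. Omitting one generator gives the Voronoi cell, and omitting $m\ge2$ gives a cyclic polytope.

For $\widetilde C_d$ the alcove is $A_C=\{0<x_1<\dots<x_d<\frac12\}$. The generators are the adjacent transpositions $s_1,\dots,s_{d-1}$ and the end reflections $\tau:x_1\mapsto-x_1$ and $\tau':x_d\mapsto1-x_d$. The alcove of $\widetilde B_d$ is $A_C$ doubled by $\tau$, and the generator $\tau$ is replaced by $\tau s_1\tau$. We call $\{s_1,\tau s_1\tau\}$ a fork. For $\widetilde D_d$ this is done at both ends.

Suppose that an end reflection is a generator outside $J$. It is joined to the rest of the Coxeter diagram by a bond of order $4$, so it is conjugate to no other generator. Its mirror then meets no cell, since a reflection whose mirror meets a cell stabilizes that cell, and is therefore conjugate to a member of $J$. The slab between this mirror and a translate of it is thus tiled periodically, contrary to Lemma~\ref{lem:group}.

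Suppose that $J$ contains exactly one member of a fork, say $\{s_1,\tau s_1\tau\}$. Let $J^+$ be obtained by adding the other member. If $J^+$ contains all the generators, then $P$ is congruent to $\{|x_i|+|x_j|<1\text{ for }i\ne j\}$, the Voronoi cell of $D_d$. Otherwise $W_{J^+}\overline A$ is a finite union of cells. The map $\tau$ preserves $A$, exchanges the members of the fork and fixes the other generators. It therefore preserves this union, but sends $P$ to a different polytope overlapping $P$. So the union has a second dissection into copies of $P$. Using it on a sparse lattice of translates contradicts Lemma~\ref{lem:group}.

In the remaining cases, $J$ contains each end reflection that is a generator, and both members or neither member of each fork. Then $\overline P$ is the orbit of $\overline{A_C}$ under the group generated by $\tau$, $\tau'$ and those $s_i$ that lie in $J$. At least one $s_i$ is missing. After translating the coordinates in the last block by $\frac12$, this is a linear polytope.
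\end{proof}

\section{The large $d$ case}\label{sec:large}

\begin{proposition}\label{prop:large}
There is a $d_0$ such that $\Phi(P)>m_d$ for every rigid polytope $P\subset\R^d$ with $d\ge d_0$.
\end{proposition}

\subsection{Upper bound on $m_d$}

The following construction uses random translates of an eigenfunction. The idea comes from the work of Kindler, O'Donnell, Rao and Wigderson \cite{KORW} and of Alon and Klartag \cite{AK} on foams.

\begin{lemma}\label{lem:upper}
As $d\to\infty$, $m_d\le(\pi e/2+o(1))\,d$.
\end{lemma}

\begin{proof}
Let $B$ be the ball of volume one and $\Lambda=\lambda_1(B)$. The first zero of $J_{d/2-1}$ is asymptotic to $d/2$, so Stirling's formula gives $\Lambda\sim\pi ed/2$. Put $\delta=1/d$. On a very large cubic torus of volume $V$, place $k=\lfloor\delta V\rfloor$ independent, uniformly distributed translates $B_i$ of $B$, with normalized eigenfunctions $\psi_i$.

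Let $g_i=\max_{j\ne i}\psi_j$. The open sets $D_i=\{\psi_i>g_i\}$ are disjoint. We have $g_i^2\le\sum_{j\ne i}\psi_j^2$ and $|\nabla g_i|^2\le\sum_{j\ne i}|\nabla\psi_j|^2$. Hence
\[
X_i=\int_{B_i}\bigl(g_i^2+\Lambda^{-1}|\nabla g_i|^2\bigr)
\]
has expectation at most $2\delta$. For some placement, therefore, at least half of the indices satisfy $X_i\le4\delta$. For these indices the test function $(\psi_i-g_i)_+$ gives
\[
\lambda_1(D_i)\le\Lambda\Bigl(\frac{1+2\sqrt\delta}{1-2\sqrt\delta}\Bigr)^2 .
\]
These cells lift to a periodic family with $\rho\ge\delta/3$, and $(\delta/3)^{-2/d}\to1$.
\end{proof}

\subsection{Lower bound on $\Phi(P)$}

\begin{lemma}\label{lem:lower}
Uniformly over the polytopes in Lemma~\ref{lem:list}, $\Phi(P)\ge\bigl((\pi+1)^2/4-o(1)\bigr)d$.
\end{lemma}

\begin{proof}
Let $u\in C_c^\infty(P)$. Suppose first that $P$ is the Voronoi cell of $A_d$ or $D_d$, with roots of length $\sqrt2$. It has volume at least one and width at most $\sqrt2$ in each root direction $\xi$. Thus $\int(\partial_\xi u)^2\ge\frac{\pi^2}2\int u^2$. The average of $(\partial_\xi u)^2$ over the root directions is $|\nabla u|^2/d$. Hence $\Phi(P)\ge\pi^2d/2$, which suffices.

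Now let $P$ be a block polytope. In the cyclic case, extend $u$ to be constant along $(1,\dots,1)$, and keep all integrals over $P$. Then $\int|\nabla u|^2=\sum_lE_l$, where $E_l=\sum_{i\in I_l}\int(\partial_iu)^2$.

Given the other coordinates, each $x_i$ with $i\in I_l$ ranges over an interval whose length $L_l$ depends only on the neighboring blocks. Let $w_l=\max_{I_l}x_i-\min_{I_l}x_i$, except that $w_l=2\max_{I_l}|x_i|$ for the two end blocks of a linear polytope. Put $\theta_l=1$ for the interior blocks of a linear polytope and $\theta_l=2$ in all other cases. The blocks and the gaps between them fill a circle of length $1$ in the cyclic case, and an interval of length $\frac12$ in the linear case. Counting each block and each gap twice gives
\begin{equation}\label{eq:t}
\sum_lt_l=1,\qquad t_l=\frac{L_l+w_l}{\theta_l}.
\end{equation}

With $\kappa_l=(1-3/b_l)_+$, we have
\[
E_l\ge b_l\pi^2\int\frac{u^2}{L_l^2},\qquad\text{and, if }b_l\ge4,\qquad
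E_l\ge b_l\kappa_l^2\int\frac{u^2}{w_l^2}.
\]
The first bound is the one-dimensional Poincar\'e inequality. The second is Hardy's inequality, with constant $(b_l-3)^2/4$, in the $(b_l-1)$-dimensional space of deviations from the block mean $\bar x$, combined with $\sum_{I_l}(x_i-\bar x)^2\le b_lw_l^2/4$. For an end block we use instead Hardy's inequality in $\R^{b_l}$ and $\sum_{I_l}x_i^2\le b_lw_l^2/4$.

Average the two bounds with weights proportional to $\pi$ and $\kappa_l$. H\"older's inequality gives $\pi^3/L^2+\kappa^3/w^2\ge(\pi+\kappa)^3/(L+w)^2$. Hence, for every block size,
\[
E_l\ge b_l\int\Bigl(\frac{\pi+\kappa_l}{\theta_lt_l}\Bigr)^2u^2 .
\]
Let $q_l=b_l/n$. By \eqref{eq:t}, $\prod t_l^{q_l}\le\prod q_l^{q_l}$. Summing over $l$ and using the weighted arithmetic--geometric mean inequality, we get
\[
\lambda_1(P)\ge n\prod_l\Bigl(\frac{\pi+\kappa_l}{\theta_lq_l}\Bigr)^{2q_l}.
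\]
The volume formulas, with $b!\ge e(b/e)^b$ and $n!\le en(n/e)^n$, give
\[
|P|\ge\frac1{en}\prod_l\Bigl(\frac{\theta_lq_l}2\,e^{1/b_l}\Bigr)^{b_l}.
\]
Moreover $(\pi+\kappa_l)e^{1/b_l}\ge(\pi+\kappa_l)(1+1/b_l)\ge\pi+1$. For $b_l\le3$ this follows from $\pi>3$. For $b_l\ge3$ the last difference equals $(\pi-2-3/b_l)/b_l>0$. Therefore
\[
\lambda_1(P)|P|^{2/n}\ge\frac{(\pi+1)^2}4\,n\,(en)^{-2/n}.
\]
If $n=d+1$, changing the exponent from $2/n$ to $2/d$ multiplies the left side by $|P|^{2/(dn)}\ge n^{-2/d}=1-o(1)$.
\end{proof}

\subsection{Conclusion}

Since $(\pi+1)^2>17.1>2\pi e$, Proposition~\ref{prop:large} follows from Lemmas~\ref{lem:list}, \ref{lem:upper} and~\ref{lem:lower}. \qed

\section{The case $d=3$}\label{sec:three}

\begin{proposition}\label{prop:three}
Every rigid polytope $P\subset\R^3$ satisfies $\Phi(P)>m_3$.
\end{proposition}

\begin{proof}
We first shorten the list in Lemma~\ref{lem:list}. Suppose that a cyclic polytope has a block of size one, which we may take to be $\{1\}$. Its images under permutations of the other coordinates tile the parallelepiped $\{0<x_j-x_1<1,\ j=2,3,4\}$, so its copies tile a slab periodically. The same is true of the linear polytope with blocks $(1,1,1)$. Indeed, its stabilizer in $\widetilde C_3$ is generated by the end reflections, so the mirror $x_1=x_2$ meets no cell. By Lemma~\ref{lem:group}, none of these polytopes is rigid.

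Up to congruence, two polytopes remain:
\[
R=\{|x_i|+|x_j|<1\text{ for }i\ne j\},\qquad
O=\{\max(|x_1|,|x_2|)+|x_3|<\tfrac12\}.
\]
The rhombic dodecahedron $R$ is the Voronoi cell of $A_3\cong D_3$. The octahedron $O$ is the linear polytope with blocks $(2,1)$ or $(1,2)$. It is also the cyclic polytope with blocks $(2,2)$, as one sees in the orthonormal coordinates
\[
\tfrac12\bigl((x_1-x_2)\pm(x_3-x_4)\bigr),\qquad \tfrac12(x_3+x_4-x_1-x_2)-\tfrac12 .
\]

Put $h(x)=x_1+x_2+x_3$. Translates of $R$ tile space, with centers at the integer points where $h$ is even, and $|h|<3/2$ on $R$. Copies of $O$ tile space as the double pyramids over the faces of the unit cubic grid, with apexes at the centers of the cubes. Here $h$ is an integer at the center of every cell, and $|h|<1$ on $O$.

In both tilings, the slab between two consecutive level planes of $h$ through cell centers is therefore filled by half-cells, each cut from its cell by a plane through the center. Both polytopes are centrally symmetric, so every such half-cell is congruent to $P^+=P\cap\{h>0\}$, where $P$ is $R$ or $O$. Let $\sigma$ be the reflection in $\{h=0\}$. Reflecting the slab repeatedly in its boundary planes gives a periodic tiling by copies of
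\[
P^*=P^+\cup(P\cap\{h=0\})\cup\sigma P^+ .
\]
For $R$, this is the classical passage from the cubic to the hexagonal close packing. Since $|P^*|=|P|$, it remains to show that $\lambda_1(P^*)<\lambda_1(P)$.

By central symmetry, $P^+$ carries half of the mass and half of the energy of $u_P$. The even extension of $u_P|_{P^+}$ thus belongs to $H_0^1(P^*)$ and has Rayleigh quotient $\lambda_1(P)$. If $\lambda_1(P^*)=\lambda_1(P)$, this extension is an eigenfunction, so the normal derivative of $u_P$ vanishes on $\{h=0\}$. Then $u_P$ and $u_P\circ\sigma$ have the same Cauchy data, and $\sigma P=P$ as in Lemma~\ref{lem:mirror}.

However, $\sigma$ sends the vertex $(1,0,0)$ of $R$ to $(\frac13,-\frac23,-\frac23)$, and the vertex $(0,0,\frac12)$ of $O$ to $(-\frac13,-\frac13,\frac16)$. Neither image is a vertex. Hence $m_3\le\Phi(P^*)<\Phi(P)$.
\end{proof}

\appendix
\section{Auxiliary lemmas}\label{app}

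\begin{lemma}\label{lem:ridge}
Let $v$ be a positive first eigenfunction of a convex polytope $P$, with eigenvalue $\lambda$.
\begin{enumerate}
\item[(i)] On each facet, $|\nabla v|$ tends to zero at the relative boundary.
\item[(ii)] Near a relative interior point of a ridge, write $P=\{0<\varphi<\pi/\nu\}$ in cylindrical coordinates $(r,\varphi,y)$. Then, as $r\to0$,
\[
v\sim\sum_{k\ge1,\ l\ge0}a_{kl}(y)\,r^{k\nu+2l}\sin k\nu\varphi .
\]
The coefficients are smooth and the expansion may be differentiated. Moreover $a_{10}>0$, and $4l(k\nu+l)a_{kl}=-(\Delta_y+\lambda)a_{k,l-1}$ for $l\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Every relative boundary point of the facet lies in a closed ridge. Choose a large circular sector $S$ such that $P\subset S\times\R^{d-2}$, with the two facets at this ridge contained in the flat sides. Let $-\Delta T=1$ in $S$, with zero boundary values. The maximum principle gives $v\le\lambda\|v\|_\infty T$. Hence $|\nabla v|\le\lambda\|v\|_\infty|\nabla T|$ on the facet. The angle of $S$ is less than $\pi$, so $\nabla T$ tends to zero at its vertex.

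(ii) This is the standard edge expansion for the Dirichlet problem \cite{Dauge}. The equation does not couple the modes $\sin k\nu\varphi$, and
\[
\Delta(r^{k\nu+2l}\sin k\nu\varphi)=4l(k\nu+l)\,r^{k\nu+2l-2}\sin k\nu\varphi .
\]
This gives the recursion and shows that no logarithms occur. Since $v$ is positive and superharmonic, in a small piece of the wedge it dominates a positive harmonic function vanishing on both faces. By the boundary Harnack principle, that function is comparable to $r^\nu\sin\nu\varphi$. Thus $a_{10}>0$.
\end{proof}

\begin{lemma}\label{lem:diam}
The cells of a convex ground state have diameter at most $D_0=D_0(d)$.
\end{lemma}

\begin{proof}
Consider the vector $u=(u_P)_P$, which has finitely many nonzero components on each bounded set. The heat kernel bound gives $u_P\le C_d\lambda_1(P)^{d/4}$, so $|u|\le C(d)$.

Choose $R_0$ with $\lambda_1(B_{R_0})=\mu/2$. Fix $x\in\R^d$ and put $\eta_P=\int_{B_{R_0+1}(x)}u_P^2$. Let $\chi$ vanish on $B_{R_0}(x)$ and equal one outside $B_{R_0+1}(x)$, with $|\nabla\chi|\le1$. If $\eta_P\le\frac12$, testing with $\chi u_P$ gives
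\[
\lambda_1\bigl(P\setminus\overline{B_{R_0}(x)}\bigr)
\le\lambda_1(P)+\frac{\int u_P^2|\nabla\chi|^2}{\int\chi^2u_P^2}
\le\lambda_1(P)+2\eta_P .
\]
Adding $B_{R_0}(x)$ as a new cell lowers $\E$ by $\mu/2$. The ground state property therefore implies
\begin{equation}\label{eq:mass}
\int_{B_{R_0+1}(x)}|u|^2\ge\min(1/2,\mu/4)\qquad\text{for all }x.
\end{equation}

The components of $u$ are Lipschitz, have disjoint positivity sets, and solve $-\Delta u_P=\lambda_1(P)u_P$ in those sets. Stationarity under a compactly supported field $X$ gives
\[
\sum_P\int\bigl(|\nabla u_P|^2\operatorname{div}X-2\nabla u_P\cdot DX\,\nabla u_P\bigr)
=-2\sum_P\lambda_1(P)\int u_P\nabla u_P\cdot X .
\]
These are the hypotheses of Almgren's monotonicity formula for segregated configurations \cite[Section 2]{TT}. If $H(r)$ is the mean of $|u|^2$ over $\partial B_r(x)$ and $N=rH'/(2H)$, the formula states that $e^{Cr}(N(r)+1)$ is nondecreasing for $0<r<r_1$. Here $C$ and $r_1$ depend only on $d$ and on the bound $\mu$ for the eigenvalues.

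Integration gives $H(2r)\le CH(r)^\vartheta H(4r)^{1-\vartheta}$ for $r<r_1/4$, with $\vartheta=\vartheta(d)\in(0,1)$. Fix $r=\min(r_0/2,r_1/5)$. Since $|u|$ is bounded, it follows that
\[
\int_{B_{2r}(x)}|u|^2\le C\Bigl(\int_{B_r(x)}|u|^2\Bigr)^{\vartheta}\qquad\text{for all }x.
\]
Iterating along chains of balls and using \eqref{eq:mass}, we obtain $\int_{B_r(x)}|u|^2\ge c(d)>0$ for every $x$.

A convex cell of inradius at least $r_0$ contains at least $c'(d)\operatorname{diam}P$ disjoint balls of radius $r$. Since $\int_P|u|^2=1$, its diameter is bounded.
\end{proof}

\end{document}
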